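# A packing proof of the Naber–Zhang ε-regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naber and Zhang proved that a collapsed ball with bounded Ricci curvature, close to a ball in $\mathbb R^{k-\ell}\times Z^\ell$ with $\ell\le3$, is regular if its fibered fundamental group has the maximal rank $n-k$. We give a short proof. An elementary count shows that, in a blow-up of the universal cover, the orbit of the base point has large Hausdorff dimension. This one estimate gives both noncollapsing and regularity. We also shorten the proofs of the nilpotency statement and of the converse. Two clauses of the printed theorem need correction, as we show by counterexamples.

## 1. Introduction

Let $(M^n,g,p)$, $n\ge2$, be a Riemannian manifold in which $B=B_2(p)$ has compact closure. Let $(\tilde B,\tilde p)$ be the universal cover of $B$, and put
$$\Gamma_\delta(p)=\operatorname{Image}\,[\pi_1(B_\delta(p))\to\pi_1(B)].$$
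Gromov–Hausdorff distances between balls are pointed at the centres. We write $D^k_r$ for the open $r$-ball about $0\in\mathbb R^k$.

A group is *$(w,m)$-nilpotent* if it has a subgroup $N$ of index at most $w$ with a series $1=N_0\le\dots\le N_m=N$ such that $[N,N_j]\subset N_{j-1}$ and each $N_j/N_{j-1}$ is cyclic. This property passes to subgroups. The *rank* is the Hirsch length, that is, the number of infinite factors in any polycyclic series of any finite-index polycyclic subgroup.

A *harmonic chart of radius $r$ at $x$* is a local diffeomorphism $\varphi:D^n_r\to M$ with $\varphi(0)=x$ such that the coordinates are harmonic for $h=\varphi^*g$, $h(0)$ is Euclidean, and $r|\partial h|\le10^{-6}$. The *weak harmonic radius* $r_w(x)$ is the supremum of these $r$. The *harmonic radius* $r_h(x)$ is the supremum over injective charts. We write $\operatorname{Conj}$ for the conjugate radius.

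**Theorem.** *Let $0\le\ell\le k\le n$ with $\ell\le3$. Let $(Z,z)$ be a Ricci limit space of dimension $\ell$ in the sense of [CoN]. There are $\delta_0,w_0,c_0,C_0>0$, depending only on $n$ and $B_1(z)$, with the following property. Suppose that $|\mathrm{Ric}|\le n-1$, $0<\delta\le\delta_0$ and*
$$d_{GH}\big(B_2(p),B_2((0,z))\big)<\delta,\qquad (0,z)\in\mathbb R^{k-\ell}\times Z.$$

**(a)** *$\Gamma_\delta(p)$ is $(w_0,n-k)$-nilpotent. In particular its rank is at most $n-k$.*

**(b)** *If the rank is $n-k$, then $r_h\ge c_0$ on $B_1(\tilde p)$, and hence $r_w\ge c_0$ on $B_1(p)$.*

**(c)** *If the rank is $n-k$ and $M$ is Einstein, then $|\mathrm{Rm}|\le C_0$ and $\operatorname{Conj}\ge c_0$ on $B_1(p)$. A bound on $|\nabla\mathrm{Ric}|$ may replace the Einstein condition; the constants then depend on it.*

**(d)** *Conversely, there is $\Lambda=\Lambda(n)$ with the following property. Let $|\mathrm{Ric}|\le n-1$, let $B_3(p)$ have compact closure, and let $0<c\le1$. Suppose that $\operatorname{Conj}\ge c$ on $B_3(p)$, or that $r_w\ge c$ on $B_3(p)$. If $d_{GH}(B_3(p),D^k_3)<\delta$, then $\Gamma_\rho(p)$ is almost nilpotent of rank $n-k$ whenever $\Lambda\delta\le\rho\le c/\Lambda$.*

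### Relation to the printed statement

This is Theorem 1.1 of Naber and Zhang [NZ], with two necessary corrections.

1. The printed theorem asserts $\operatorname{Conj}\ge c_0$ under the hypotheses of (b). The proof in [NZ] establishes the harmonic radius bound, and Remark 1.2 there says that the two bounds are equivalent. They are not: the conjugate radius assertion is false for $n\ge4$ (Example A). For $n\le3$ it is immediate, since Ricci curvature then controls sectional curvature.
2. The printed converse takes $\rho=\delta$. This fails for a flat cylinder (Example B), so a constant factor is needed.

### Previous proofs

The proof in [NZ] first constructs effective Schreier generators and refinements of the lower central series. It then proves two quantitative splitting theorems by induction along towers of cyclic covers, one by line splitting and one by cone splitting. It also uses quantitative stratification and the theorem that isometry groups of Ricci limit spaces are Lie groups.

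Several later papers treat parts or variants of the theorem.

- Rong [R, Theorem C] reproved the noncollapsing step, bounding the rank by the dimension of a limit Lie pseudo-group.
- Huang and Wang [HW] treated flat orbifold models under a lower Ricci bound.
- Zamora and Zhu [ZZ] and Wang [W] treated maximal rank for RCD spaces collapsing to a point or a smooth manifold, building on the structure theory of approximate groups [BGT].

I know of no proof of the whole theorem other than the original.

### What is new

The main new step is Proposition 4. If a blow-up of $M$ splits off $\mathbb R^a$ and the rank is $m$, then in the corresponding blow-up of $\tilde B$ the orbit of the base point has positive $(a+m)$-dimensional Hausdorff measure. We apply this twice, with $m=n-k$.

- At a regular point of the base, $a=k$. The orbit has dimension $n$, so the cover does not collapse.
- At an arbitrary point, $a=k-\ell$. The orbit has dimension at least $n-3$, so it cannot lie in the singular set. Hence the base point is regular.

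The proposition rests on three elementary lemmas and replaces Sections 4 and 5 of [NZ]. It needs no Lie structure, tower of covers, cone splitting or quantitative stratification. In the converse, one linear Dirichlet problem replaces the construction and gluing of local fibrations.

The plan of proving noncollapsing at a regular point and then applying the Cheeger–Naber theorem is that of [NZ]. Comparing orbit counts with volume goes back to Milnor [M]. The coset argument in Lemma 1 is standard (compare [BGT]), as is the lifting of lines in Lemma 3 (compare [FY]).

## 2. Quoted results

Call a sequence of pointed $n$-manifolds $(M_i,p_i)$ *admissible* if $\mathrm{Ric}_{M_i}\ge-o(1)$ and, for each $R$, the closure of $B_R(p_i)$ is compact for large $i$. Such a sequence subconverges to a proper geodesic space. In (T1)–(T4), let $(M_i,p_i)\to(Y,y)$ be admissible.

**(T1) Splitting** [CC1]. $Y=\mathbb R^d\times Y_0$, where $Y_0$ contains no line.

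**(T2) Collapse** [CC2, Theorem 3.1]. If $\operatorname{Vol}B_1(p_i)\to0$, then $\dim_{\mathcal H}Y\le n-1$.

**(T3) Noncollapsed regularity.** Suppose that $|\mathrm{Ric}_{M_i}|\le n-1$ and $\operatorname{Vol}B_1(p_i)\ge v>0$. Call a point of $Y$ *regular* if all its tangent cones are $\mathbb R^n$. The other points form a set of Hausdorff dimension at most $n-4$, empty if $n\le3$ [ChN]. If $y$ is regular, then $\liminf r_h(p_i)>0$ ([A], [Co]; see [CC2, §7]).

**(T4) Margulis lemma** [KW, Theorem 6.1]. Suppose that $Y=\mathbb R^k$ and that $\pi_1(B_1(p_i))\to\pi_1(M_i)$ is onto. Then there is $C$ such that $\pi_1(M_i)$ is $(C,n-k)$-nilpotent for all large $i$.

The converse uses two further results.

**(T5) Harmonic coordinates** [A]. If $|\mathrm{Ric}|\le n-1$, $r\le1$, $B_r(x)$ has compact closure and the injectivity radius is at least $r$ on $B_r(x)$, then $r_h(x)\ge c(n)r$.

**(T6) Almost flat manifolds** ([G], in the form [PWY, Theorem 1.4]). There is $\eta(m)>0$ with the following property. Let $E^m$ be closed and connected, with diameter at most $\eta(m)$. Suppose that each point is $\psi(0)$ for a local diffeomorphism $\psi:D^m_2\to E$ such that $\psi^*g$ is Euclidean at $0$ and $|\partial(\psi^*g)|\le1/10$. Then $E$ is an infranilmanifold, so $\pi_1(E)$ has rank $m$.

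The hypothesis of (T6) bounds the weak $L^{1,p}$-norm of [PWY] on each scale $r\le1$ by $C(m,p)r$, as their theorem requires.

All these results predate [NZ], which also uses them or close variants. No result of [NZ] is used below.

## 3. Three elementary lemmas

In Sections 3 and 4 we assume only $\mathrm{Ric}\ge-(n-1)$. For $x\in\tilde B$ and $g\in\pi_1(B)$ put $|g|_x=d(x,gx)$. Subdividing loops shows that $\Gamma_\delta(p)$ is generated by elements with $|g|_{\tilde p}\le2\delta$.

Apply the Bishop–Gromov inequality along a chain of at most seven balls of radius $1/4$ joining $\tilde p$ to $x$. This gives $\kappa=\kappa(n)>0$ such that
$$\operatorname{Vol}B_r(x)\ge\kappa r^n\operatorname{Vol}B_2(\tilde p)\qquad\text{for }x\in B_{3/2}(\tilde p),\ r\le\tfrac14. \tag{1}$$
Hence, for $r\le1/2$, a subset of $B_{3/2}(\tilde p)$ with pairwise distances greater than $r$ has at most $Kr^{-n}$ points, where $K=2^n/\kappa$.

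**Lemma 1.** *Let $N\le\Gamma_\delta(p)$ have finite index $w$. Let $x\in B_1(\tilde p)$ and $r\le1/2$, and suppose that $4wKr^{-n}\delta\le1$. Then $H=\langle g\in N:|g|_x\le r\rangle$ has index at most $wKr^{-n}$ in $\Gamma_\delta(p)$.*

*Proof.* Put $P=\lfloor Kr^{-n}\rfloor$. The number of cosets $gH$ represented by words of length at most $j$ in the above generators increases strictly with $j$ until all cosets are reached. So if the index exceeds $wP$, there are $wP+1$ words of length at most $wP$ in distinct cosets of $H$.

At least $P+1$ of these words lie in one coset of $N$. Each satisfies $d(gx,\tilde p)<1+2\delta wP\le3/2$. So two of them, $g$ and $g'$, satisfy $d(gx,g'x)\le r$. Then $g^{-1}g'\in H$, a contradiction. ∎

The next lemma contains all the nilpotent group theory we need.

**Lemma 2.** *Let $N$ be nilpotent of step at most $n$. Let $|\cdot|:N\to[0,\infty)$ satisfy $|1|=0$, $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$. Suppose that $\{|g|\le r\}$ is finite and that $S=\{|g|\le4^{-n}r\}$ generates a subgroup of rank $m$. Then for every integer $j\ge1$ there are $j^m$ elements $g_e\in N$ with*
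$$|g_e|\le2mjr,\qquad |g_e^{-1}g_{e'}|>r\quad\text{for }e\ne e'.$$

*Proof.* List the commutators $[\dots[[s_1,s_2],s_3],\dots,s_\nu]$, with entries in $S$ and $1\le\nu\le n$, as $b_1,\dots,b_L$ in order of nonincreasing weight $\nu$. Each has $|b_\alpha|\le r$, because $|[b,s]|\le2|b|+2|s|$.

Put $H_\alpha=\langle b_1,\dots,b_\alpha\rangle$ and $H_0=1$. For $s\in S$, the commutator $[b_\alpha,s]$ is trivial or occurs earlier in the list. So every $H_\alpha$ is normal in $H_L=\langle S\rangle$, and $H_\alpha/H_{\alpha-1}$ is generated by $b_\alpha$. Exactly $m$ of these quotients are infinite. Let $A$ be the set of their indices.

For $\alpha\in A$, let $\phi_\alpha:H_\alpha\to\mathbb Z$ be the homomorphism with kernel $H_{\alpha-1}$ and $\phi_\alpha(b_\alpha)=1$. Choose $t_\alpha$ to *maximize* $\phi_\alpha$ on the finite symmetric set $\{g\in H_\alpha:|g|\le r\}$. Then $\phi_\alpha(t_\alpha)\ge1$. For $e\in\{0,\dots,j-1\}^A$ put
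$$g_e=\prod_{\alpha\in A}t_\alpha^{2e_\alpha},$$
with indices decreasing from left to right. Clearly $|g_e|\le2mjr$.

Let $\alpha$ be the largest index at which $e$ and $e'$ differ. Then $g_e^{-1}g_{e'}\in H_\alpha$, and
$$|\phi_\alpha(g_e^{-1}g_{e'})|=2|e_\alpha-e'_\alpha|\,\phi_\alpha(t_\alpha)>\phi_\alpha(t_\alpha).$$
By maximality, $|g_e^{-1}g_{e'}|>r$. ∎

A *submetry* is a map that takes each closed ball onto the closed ball of the same radius about the image of its centre.

**Lemma 3.** *Let $Y=\mathbb R^d\times Y_0$, where $Y_0$ is proper, geodesic and contains no line. Let $u:Y\to\mathbb R^a$ be a submetry with $u(y)=0$. Then there is a splitting $Y=\mathbb R^a\times Y'$ in which $u$ is the first projection.*

*Proof.* Write $y=(0,y_0)$. For each $T>0$ there are two points at distance $T$ from $y$ that map to $\pm Te_\alpha$. Join them to $y$ by minimal geodesics and let $T\to\infty$. This gives a line $\gamma_\alpha$ through $y$ with $u(\gamma_\alpha(t))=te_\alpha$. Since $Y_0$ has no line, $\gamma_\alpha(t)=(tv_\alpha,y_0)$ for a unit vector $v_\alpha$.

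For any $x=(v,x_0)\in Y$,
$$t-d(x,\gamma_\alpha(t))\le u_\alpha(x)\le d(x,\gamma_\alpha(-t))-t.$$
Letting $t\to\infty$ gives $u_\alpha(x)=\langle v,v_\alpha\rangle$. Taking $x=\gamma_\beta(1)$ shows that the $v_\alpha$ are orthonormal. ∎

We apply Lemma 3 to Riemannian coverings $\pi_i:(\hat M_i,x_i)\to(M_i,q_i)$ between admissible sequences with limits $(Y,y)$ and $(\mathbb R^a\times X,(0,*))$. By path lifting, the $\pi_i$ subconverge to a submetry. So (T1) and Lemma 3 give
$$Y=\mathbb R^a\times Y',\quad\text{and all limits of points of }\pi_i^{-1}(q_i)\text{ lie in }\{0\}\times Y'. \tag{2}$$
If $X$ is a point, path lifting also shows that every point of $\{0\}\times Y'$ is such a limit.

## 4. The orbit of the base point is large

**Proposition 4.** *Let $(M_i,p_i)$ satisfy $\mathrm{Ric}\ge-(n-1)$, and let $\Gamma_{\delta_i}(p_i)$ be $(w_i,n)$-nilpotent of rank $m$. Let $x_i\in B_1(\tilde p_i)$ project to $q_i$, and let $s_i\to0$ satisfy $w_i\delta_is_i^{-n}\to0$. Suppose that*
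$$(s_i^{-1}M_i,q_i)\to(\mathbb R^a\times X,(0,*)),\qquad (s_i^{-1}\tilde B_i,x_i)\to(Y,y).$$
*Then the orbit $O=\operatorname{Isom}(Y)\,y$ has $\mathcal H^{a+m}(O)>0$.*

*Proof.* Let $N_i\le\Gamma_{\delta_i}(p_i)$ have index at most $w_i$ and step at most $n$. Fix an integer $j\ge1$. For large $i$, Lemma 1 shows that the elements of $N_i$ with $|g|_{x_i}\le4^{-n}s_i/j$ generate a subgroup of finite index, hence of rank $m$.

Apply Lemma 2 with $r=s_i/j$. In the rescaled metric it gives $j^m$ deck translates of $x_i$, pairwise more than $1/j$ apart and within distance $2m$ of $x_i$. By Arzelà–Ascoli, these deck transformations subconverge to isometries of $Y$. By (2), we obtain $j^m$ points of $O\cap(\{0\}\times Y')$, pairwise at least $1/j$ apart.

Translate these points by the grid $\{0,\frac1j,\dots,\frac{j-1}j\}^a\subset\mathbb R^a$. Then $O\cap\bar B_{2m+a}(y)$ contains $j^{a+m}$ points that are pairwise at least $1/j$ apart.

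Since $Y$ is proper, $\operatorname{Isom}(Y)$ is locally compact and acts properly. Push a left Haar measure forward by $g\mapsto gy$. The result is a nonzero invariant measure $\mu$ on $O$, finite on bounded sets. Balls of equal radius centred on $O$ have equal measure, so
$$\mu(B_{1/(2j)}(o))\le j^{-(a+m)}\mu(B_{2m+a+1}(y))\qquad\text{for all }o\in O,\ j\ge1.$$
Thus $\mu(B_r(o))\le Cr^{a+m}$ for all $o\in O$ and $r\le1/2$. Summing over any fine cover of $O$ gives $\mathcal H^{a+m}(O)>0$. ∎

**Proposition 5.** *There is $C=C(n)$ such that the following holds for every sufficiently small $\varepsilon>0$, depending on $n$. Suppose that $\mathrm{Ric}\ge-(n-1)$, $q\in B_1(p)$, and*
$$0<s\le\varepsilon^2,\qquad d_{GH}(B_{s/\varepsilon}(q),D^k_{s/\varepsilon})<\varepsilon s,\qquad\delta\le\varepsilon s^{2n}. \tag{3}$$
*Then $\Gamma_\delta(p)$ is $(Cs^{-n},n-k)$-nilpotent. If its rank is $n-k$, then $\operatorname{Vol}B_2(\tilde p)\ge\varepsilon s^n$.*

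*Proof.* Let $x\in B_1(\tilde p)$ be a lift of $q$.

*Nilpotency.* Put $H=\langle g\in\pi_1(B):|g|_x\le s\rangle$. We claim that $H$ is $(C',n-k)$-nilpotent for some $C'(n)$ and all small $\varepsilon$.

Otherwise there are examples with $\varepsilon_i\to0$ in which $H_i$ is not $(i,n-k)$-nilpotent. Consider the covers $\hat M_i=s_i^{-1}(\tilde B_i/H_i)$, based at the images of $x_i$. Since $(s_i^{-1}M_i,q_i)\to\mathbb R^k$, they subconverge to $\mathbb R^k\times Y'$ by (2).

By the definition of $H_i$, all other points over $q_i$ are at distance greater than $1$ from the base point. So the connected space $Y'$ has an isolated point, and is therefore a point. Also $\pi_1(\hat M_i)=H_i$ is generated by loops of length at most $1$. This contradicts (T4) and proves the claim.

By Lemma 1 with $w=1$ and $r=s$, the subgroup $H\cap\Gamma_\delta(p)$ has index at most $Ks^{-n}$ in $\Gamma_\delta(p)$. The first assertion follows with $C=C'K$.

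*Noncollapsing.* Suppose that the second assertion fails along a sequence $\varepsilon_i\to0$. With $w_i=Cs_i^{-n}$ we have $w_i\delta_is_i^{-n}\le C\varepsilon_i\to0$. Pass to a limit $Y$ of $(s_i^{-1}\tilde B_i,x_i)$. Proposition 4, with $a=k$ and $m=n-k$, gives $\mathcal H^n(Y)>0$. But the rescaled unit balls about $x_i$ have volume less than $\varepsilon_i$. This contradicts (T2). ∎

**Remark.** The number $n-k$ in (T4) is needed only for the length of the series in (a). If one knows only that $\Gamma_\delta(p)$ is $(w(n),n)$-nilpotent, Proposition 4 still gives $k+m\le\dim_{\mathcal H}Y\le n$. It also still gives noncollapsing and regularity.

## 5. Proof of (a), (b) and (c)

**(a)** Fix $\varepsilon=\varepsilon(n)<1/10$ as in Proposition 5. By the definition of $\dim Z$, there is $z'\in B_{1/2}(z)$ all of whose tangent cones are $\mathbb R^\ell$. Choose $s\le\varepsilon^2$, depending only on $n$ and $B_1(z)$, with
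$$d_{GH}\big(B_{s/\varepsilon}((0,z')),D^k_{s/\varepsilon}\big)<\varepsilon s/2.$$
If $\delta_0$ is small in terms of $n$ and $s$, then (3) holds at a point $q\in B_1(p)$ corresponding to $(0,z')$. Proposition 5 gives (a), with $w_0=Cs^{-n}$.

If the rank is $n-k$, then Proposition 5 and (1) also give
$$\operatorname{Vol}B_r(x)\ge vr^n\quad\text{for }x\in B_1(\tilde p),\ r\le\tfrac14,\qquad\text{where }v=\kappa\varepsilon s^n. \tag{4}$$

**(b)** Suppose that no $\delta_0$ and $c_0$ work. Then there are examples of rank $n-k$ with $\delta_i\to0$, and points $x_i\in B_1(\tilde p_i)$ with $r_h(x_i)\to0$. The spaces $Z_i$ may vary, but $s$, $w_0$ and $v$ are fixed. Let $q_i$ be the projection of $x_i$, and put
$$s_i=\max\{\delta_i^{1/(n+1)},\ r_h(x_i)^{1/2}\}.$$
Then $s_i$, $\delta_is_i^{-n}$ and $r_h(x_i)/s_i$ all tend to $0$.

Since $\delta_i/s_i\to0$, a subsequence of $(s_i^{-1}M_i,q_i)$ converges to a product $\mathbb R^{k-\ell}\times X$. We may also assume that $(s_i^{-1}\tilde B_i,x_i)\to(Y,y)$. This sequence is noncollapsed by (4).

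By Proposition 4, the orbit of $y$ has positive Hausdorff measure in dimension
$$(k-\ell)+(n-k)=n-\ell\ge n-3.$$
By (T3), the orbit contains a regular point. Isometries preserve regularity, so $y$ is regular. By (T3) again, $\liminf r_h(x_i)/s_i>0$, a contradiction.

Harmonic charts of $\tilde B$ project to harmonic charts of $M$, which gives the bound on $r_w$.

**(c)** In a harmonic chart of radius $c_0/2$ at $q\in B_1(p)$, the metric satisfies
$$h^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}=-2\,\mathrm{Ric}_{\mu\nu}+Q_{\mu\nu}(h,\partial h),$$
with $Q$ quadratic in $\partial h$. Interior $L^p$ estimates bound $h$ in $C^{1,1/2}$. If $|\nabla\mathrm{Ric}|$ is bounded, and in particular if $M$ is Einstein, the right side is then bounded in $C^{0,1/2}$. Schauder estimates give $|\mathrm{Rm}|\le C_0$ on $B_{c_0/5}(q)$. Rauch comparison gives $\operatorname{Conj}(q)\ge\min\{c_0/5,\pi/\sqrt{C_0}\}$. Decrease $c_0$ accordingly. ∎

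The constants depend on $Z$ only through $s$, the scale of a single almost Euclidean ball.

## 6. Proof of the converse (d)

For large $\Lambda$, part (a) with $Z$ a point shows that $\Gamma_\rho(p)$ is almost nilpotent of rank at most $n-k$. It remains to prove the lower bound, and we may assume $k<n$.

**Step 1: reduction to harmonic charts.** This step is standard (compare [PWY, Proposition 2.1]). Suppose that $\operatorname{Conj}\ge c$. Replacing $c$ by $c/4$, assume $c\le1/4$. For $q\in B_{5/2}(p)$, give the $c$-ball in $T_qM$ the pulled-back metric.

Let $|x|<c/4$ and $q'=\exp_qx$. Let $o'\in T_{q'}M$ represent the reversed geodesic from $q'$ to $q$. By the Gauss lemma, radial geodesics from $q$ of length less than $3c/4$ lift under $\exp_{q'}$ to curves that start at $o'$ and stay in the $c$-ball. Their endpoints define a local isometry $\sigma$ from the $3c/4$-ball of $T_qM$ to the $c$-ball of $T_{q'}M$, with $\sigma(x)=0$.

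The map $\sigma$ takes geodesics from $x$ of length less than $c/2$ to radial segments. So the injectivity radius at $x$ is at least $c/2$. By (T5), $r_w(q)\ge c(n)c$. After changing $c$ by a dimensional factor, we may therefore assume in both cases that $r_w>c$ on $B_{5/2}(p)$.

**Step 2: smoothing the approximation.** If no $\Lambda$ works, there are counterexamples with $k$ fixed, $\delta_i/\rho_i\to0$ and $\rho_i/c_i\to0$. Multiply distances by $R=1/\rho_i\to\infty$. We mostly suppress the index $i$, and write $o(1)$ for quantities tending uniformly to zero.

Now $|\mathrm{Ric}|\le(n-1)R^{-2}$, and each point of $B_{2.5R}(p)$ has a harmonic chart of radius $c_iR\to\infty$. There is a map $f:B_{3R}(p)\to\mathbb R^k$ with distortion $o(1)$ and $f(p)=o(1)$, whose image is $o(1)$-dense in $D^k_{3R}$.

Replace each component $f^\alpha$ by $\inf_y(f^\alpha(y)+d(\cdot,y))$, and then smooth it. This changes $f$ by $o(1)$ and makes it smooth with $|\nabla f^\alpha|\le2$. On a smooth domain $\Omega$ with $B_{2.5R}(p)\subset\Omega\Subset B_{3R}(p)$, solve
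$$F-\Delta F=f,\qquad F|_{\partial\Omega}=0.$$
(If $k=0$, then $M$ is closed and $F$ is the map to a point.) The maximum principle gives $|F^\alpha|\le4R$. We claim that
$$|F^\alpha-f^\alpha|\le4n+1\quad\text{on }B_{2.2R}(p). \tag{5}$$

Fix $x_0$ in this ball and put $d=d(x_0,\cdot)$. For large $R$, the maximum of $F^\alpha-d^2$ on $\bar B_{R/4}(x_0)$ is attained at an interior point $x$. Laplacian comparison gives $\Delta d^2\le4n$ in the barrier sense, so $\Delta F^\alpha(x)\le4n$. Therefore
$$F^\alpha(x_0)\le F^\alpha(x)-d(x)^2\le f^\alpha(x_0)+2d(x)+4n-d(x)^2\le f^\alpha(x_0)+4n+1.$$
The same argument applies to $-F^\alpha$, and (5) follows.

**Step 3: $F$ is almost linear in charts.** Take any points $x_i\in B_{2.1R}(p)$, and harmonic charts $\varphi_i$ at $x_i$ with radii tending to infinity. The metrics $h_i=\varphi_i^*g$ converge to the Euclidean metric in $C^1_{\rm loc}$.

The maps $u_i=f\circ\varphi_i-f(x_i)$ subconverge to a $1$-Lipschitz map $u:\mathbb R^n\to\mathbb R^k$. This map is a submetry, because $f$ is an $o(1)$-approximation and geodesics of bounded length lift through $\varphi_i$. By Lemma 3, after rotating the charts, $u$ is the projection $\mathbb R^k\times\mathbb R^{n-k}\to\mathbb R^k$.

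The maps $U_i=F\circ\varphi_i-f(x_i)$ satisfy
$$U_i-h_i^{\alpha\beta}\partial_\alpha\partial_\beta U_i=u_i.$$
By (5) and Schauder estimates, they subconverge in $C^2_{\rm loc}$ to a map $U$. The difference $V=U-u$ is bounded and solves $\Delta V=V$ on $\mathbb R^n$. Taking Fourier transforms gives $V=0$.

The points $x_i$ were arbitrary. So for large $i$ the following hold at every $x\in B_{2.1R}(p)$:

- $|F(x)-f(x)|=o(1)$, and $dF_x$ is onto.
- In a harmonic chart at $x$, the level set of $F$ through $x$ meets $D^k_3\times D^{n-k}_3$ in the graph of a function $D^{n-k}_3\to\mathbb R^k$ with $C^2$ norm $o(1)$.

The second statement follows from the implicit function theorem.

**Step 4: the fibre.** Put $W=\{x\in B_{2.1R}(p):|F(x)|<2.05R\}$. Since $|F(x)|=d(p,x)+o(1)$, the set $W$ contains $B_{2R}(p)$, and $F:W\to D^k_{2.05R}$ is a proper submersion. By Ehresmann's theorem it is a bundle, and it is trivial because the base is a ball. Let $E$ be the fibre through $p$.

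Any two points $x,x'\in E$ are at distance $o(1)$ in $M$. Lift a minimal geodesic between them to the chart at $x$. The lift ends on the graph, at distance $o(1)$ from $0$. So $x$ and $x'$ are joined within $E$ by a path of length $o(1)$.

Thus $E$ is closed and connected, with intrinsic diameter $o(1)$. After a linear normalization, the graph parametrizations satisfy the hypothesis of (T6). Hence $\pi_1(E)$ has rank $n-k$. (If $n-k=1$, then $E$ is simply a circle.)

Finally,
$$E\subset B_1(p)\subset B_{2R}(p)\subset W,$$
and $\pi_1(E)\to\pi_1(W)$ is an isomorphism. So $\pi_1(E)$ injects into the image of $\pi_1(B_1(p))\to\pi_1(B_{2R}(p))$. In the original metric this image is $\Gamma_\rho(p)$. Its rank is therefore at least $n-k$, a contradiction. ∎

## 7. The two corrections are necessary

**Example A: bounded Ricci curvature gives no conjugate radius bound.** The mechanism is the classical failure of the $L^\infty$ Calderón–Zygmund estimate. Cheng [C] constructs related metrics with bounded Ricci curvature and unbounded curvature, but with positive injectivity radius.

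On $\mathbb R\times\mathbb R^3$ consider
$$g=e^{2U}dt^2+e^{-2U}(dx^2+dy^2+dz^2),\qquad U=U(x,y,z).$$
With Euclidean derivatives on $\mathbb R^3$, the warped product and conformal change formulas give
$$\mathrm{Ric}=-e^{4U}(\Delta U)\,dt^2+(\Delta U)(dx^2+dy^2+dz^2)-2\,dU\otimes dU.$$

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $r^2=x^2+y^2+z^2$ and $L$ large, put
$$U=(y^2-x^2)\psi(r),\qquad\psi(r)=L\,\chi\big(L^{-2}\log(1/r)\big).$$
Then $\psi=L$ near $r=0$, and $\psi=0$ for $r\ge e^{-L^2}$. Also $r|\psi'|+r^2|\psi''|=O(1/L)$. Hence $U$ is smooth, $\|U\|_{C^1}\to0$, and
$$\Delta U=(y^2-x^2)(\psi''+6\psi'/r)=O(1/L).$$

As $L\to\infty$, these complete metrics converge uniformly to the Euclidean metric, and $\sup|\mathrm{Ric}|\to0$. For fixed $\delta<1$ and large $L$, the group $\Gamma_\delta(0)$ is trivial. So the hypotheses of (b) hold with $n=k=4$ and $Z$ a point.

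The $t$-axis is a unit-speed geodesic in the totally geodesic surface $\{y=z=0\}$. Along the axis, this surface has Gauss curvature $-U_{xx}(0)=2L$. Therefore
$$\operatorname{Conj}(0)\le\pi/\sqrt{2L}\longrightarrow0.$$
Products with $\mathbb R^{n-4}$ give examples for every $n\ge4$.

**Example B: the converse fails with $\rho=\delta$.** Let $\delta\le1/2$, and let $M=\mathbb R\times(\mathbb R/2\delta\mathbb Z)$ with $p=(0,0)$. This cylinder is flat and $B_\delta(p)$ is a disc. So $\Gamma_\delta(p)$ has rank $0$, while $n-k=1$ for $k=1$.

We exhibit a pointed correspondence between $B_3(p)$ and $D^1_3$ with distortion less than $\delta$. This gives $d_{GH}<\delta$ both in the usual convention and in the convention of [NZ], which uses approximation maps.

Rescale so that $\delta=1$; the balls then have radius at least $6$. Relate $(t,\theta)$ to $\sigma$ when
$$|t-\sigma|\le\tfrac1{10}\qquad\text{and}\qquad\sigma\equiv\tfrac{\theta}{20}\pmod{\tfrac1{10}}.$$
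Every point of either ball is related to a point of the other.

For two related pairs, let $\tau=|t-t'|$, let $\vartheta\in[0,1]$ be the distance between $\theta$ and $\theta'$, and let $e=|\sigma-\sigma'|$. The distance in $M$ is $d=\sqrt{\tau^2+\vartheta^2}$. We have $|e-\tau|\le0.2$ and $e\ge\vartheta/20$. Thus $e-d\le0.2$, and
$$d-e\le\begin{cases}\sqrt{\tau^2+1}-\tau+0.2<0.95,&\tau\ge0.3,\\[2pt] \sqrt{0.09+\vartheta^2}-\vartheta/20<0.995,&\tau\le0.3.\end{cases}$$
So the distortion is less than $1$, as required.

## References

[A] M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990), 429–445.

[BGT] E. Breuillard, B. Green, T. Tao, *The structure of approximate groups*, Publ. Math. IHÉS 116 (2012), 115–221.

[C] H. Cheng, *A counterexample to Yau's bounded-mean-curvature embedding question*, arXiv:2610.00153.

[CC1] J. Cheeger, T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996), 189–237.

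[CC2] J. Cheeger, T. H. Colding, *On the structure of spaces with Ricci curvature bounded below. I*, J. Differential Geom. 46 (1997), 406–480.

[ChN] J. Cheeger, A. Naber, *Regularity of Einstein manifolds and the codimension 4 conjecture*, Ann. of Math. 182 (2015), 1093–1165.

[Co] T. H. Colding, *Ricci curvature and volume convergence*, Ann. of Math. 145 (1997), 477–501.

[CoN] T. H. Colding, A. Naber, *Sharp Hölder continuity of tangent cones for spaces with a lower Ricci curvature bound and applications*, Ann. of Math. 176 (2012), 1173–1229.

[FY] K. Fukaya, T. Yamaguchi, *The fundamental groups of almost nonnegatively curved manifolds*, Ann. of Math. 136 (1992), 253–333.

[G] M. Gromov, *Almost flat manifolds*, J. Differential Geom. 13 (1978), 231–241.

[HW] S. Huang, B. Wang, *Ricci flow smoothing for locally collapsing manifolds*, arXiv:2008.09956.

[KW] V. Kapovitch, B. Wilking, *Structure of fundamental groups of manifolds with Ricci curvature bounded below*, arXiv:1105.5955.

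[M] J. Milnor, *A note on curvature and fundamental group*, J. Differential Geom. 2 (1968), 1–7.

[NZ] A. Naber, R. Zhang, *Topology and ε-regularity theorems on collapsed manifolds with Ricci curvature bounds*, Geom. Topol. 20 (2016), 2575–2664. Statements and numbering are quoted from arXiv:1412.1326.

[PWY] P. Petersen, G. Wei, R. Ye, *Controlled geometry via smoothing*, Comment. Math. Helv. 74 (1999), 345–363. Numbering follows arXiv:dg-ga/9508012.

[R] X. Rong, *Collapsed manifolds with local Ricci bounded covering geometry*, arXiv:2211.09998.

[W] J. Wang, *Non-collapsed RCD spaces with local bounded covering geometry*, arXiv:2412.06131.

[ZZ] S. Zamora, X. Zhu, *Topological rigidity of small RCD(K,N) spaces with maximal rank*, arXiv:2406.10189.
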